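\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Algebraic cycles on the powers of a general hypersurface and special values of zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For almost every smooth hypersurface of given dimension and degree over a large finite field, we prove that all its powers satisfy Grothendieck's standard conjectures and have semisimple Frobenius. In odd dimension all the powers also satisfy the Tate conjecture. In even dimension we prove this for half of the hypersurfaces. The special values of the zeta functions of these powers at all integers $r\geq 0$ are then given by Lichtenbaum's formula, with the motivic cohomology groups taken modulo uniquely divisible subgroups.
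\end{abstract}

\subsection*{Introduction}

Let $Y$ be a smooth projective variety over $k=\F_q$. Milne and Ramachandran (2013) express the $p$-adic absolute value of the special value of $Z(Y,t)$ at $t=q^{-r}$ in terms of Ext groups in the category $\mathsf D^b_c(R)$ of coherent complexes over the Raynaud ring. Their theorem has a semisimplicity hypothesis on Frobenius, which they expect always to hold. Hyslop (2024) and Mondal (2025) have since found formulas that do without it. But a formula for the special value itself, in terms of finitely generated groups, needs more than semisimplicity. It needs the Tate conjecture:
\begin{quote}
$T(Y)$: for every $r$, the order of the pole of $Z(Y,t)$ at $t=q^{-r}$ is the rank of the group of cycles of codimension $r$ on $Y$ modulo numerical equivalence.
\end{quote}
To work in a tensor category of motives, one needs this for all the powers of $Y$.

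The known cases come mainly from abelian varieties. For these, the Tate conjecture and the Hodge standard conjecture have recently been deduced from a proof of the Hodge conjecture for CM abelian varieties (OpenAI 2026), using Milne 1999, 2002. A general hypersurface of large degree and dimension at least two is not known to have a motive of abelian type, and those results do not apply to it. We show that, for most hypersurfaces, the graph of Frobenius already supplies the required cycles.

Fix $n\geq1$ and $d\geq3$ with $(n,d)\neq(2,3)$. A property holds for \emph{almost all} hypersurfaces if the proportion of smooth hypersurfaces of degree $d$ in $\PP^{n+1}_{\F_q}$ having it tends to $1$ as $q\to\infty$. The characteristic is allowed to vary.

\begin{theorem}\label{A}
Almost all hypersurfaces $X$ have the following properties, for all $m\geq1$ and all primes $\ell$, including $\ell=p$.
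\begin{enumerate}
\item[(a)] Frobenius acts semisimply on $H^*_\ell(X^m)$.
\item[(b)] On $\bar X^m$, homological equivalence for $H^*_\ell$ coincides with numerical equivalence, and the Hodge standard conjecture holds for the product polarization.
\item[(c)] If $n$ is odd, then the Tate conjecture holds for $X^m$ over every finite extension of $k$.
\item[(d)] If $n$ is even, then $q^{n/2}$ has multiplicity $0$ or $1$ as an eigenvalue of Frobenius on the primitive cohomology of $X$. In the first case $T(X^m)$ holds. In the second case $T(X^m)$ holds if $T(X)$ does.
\end{enumerate}
The proportion of hypersurfaces in each case of (d) tends to $1/2$.
\end{theorem}

The Lefschetz standard conjecture is classical for products of hypersurfaces (Kleiman 1968), and so (b) completes the standard conjectures for $\bar X^m$. For example, all the powers of almost every quintic threefold satisfy the Tate conjecture and all the standard conjectures.

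In odd dimension, projective space can be replaced by any variety whose powers satisfy the Tate conjecture.

\begin{theorem}\label{B}
Fix an odd integer $n\geq1$ and integers $d_1,\dots,d_c\geq2$. Let $Z\subset\PP^N_{\F_q}$ be smooth, projective and geometrically connected of dimension $n+c$, and assume $T(Z^m)$ for all $m$. Among the tuples of forms of degrees $d_1,\dots,d_c$ that cut out a smooth $n$-dimensional subvariety $X$ of $Z$, the proportion for which $T(X^m)$ holds for all $m$ is at least $1-\varepsilon(q)$. Here $\varepsilon(q)\to0$ as $q\to\infty$, and the function $\varepsilon$ depends only on $N$, the $d_i$, and the Hilbert polynomial of $Z$.
\end{theorem}

The hypothesis holds for $Z=\PP^N$ and, by the work just cited, for every abelian variety. The consequences for special values are stated in \S5.

\subsection*{Remarks}

\begin{para}
These theorems fall short of the conjectures in three ways. They give no density statement over a fixed finite field. They do not prove $T(X)$ in the second case of (d), where one class remains to be shown algebraic. And they say nothing about rational equivalence, which is why uniquely divisible groups remain in \S5.
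\end{para}

\begin{para}
The ideas have the following sources. Multiplicative independence of Frobenius eigenvalues was used to prove the Tate conjecture for powers by Lenstra and Zarhin (1993) for certain abelian varieties, and by Zarhin (1996) for ordinary K3 surfaces. Kowalski (2008) proved such independence for most curves in families with large monodromy. Lemma \ref{bounded} is the argument behind Serre's finiteness theorem for Frobenius tori (Serre 1981). De Jong and Katz (2000) used monodromy to bound the number of Tate classes on $X$ itself for most surfaces in a family. The Hodge standard conjecture was approached through a comparison with characteristic zero by Ancona (2021). For Hermitian hypersurfaces, which are as far from general as possible, see Harashita 2026.
\end{para}

\begin{para}
The hypersurfaces in Theorem \ref{A} are those that are general in the sense of (\ref{general}). This condition can be read off from the zeta function of $X$. Parts (a)--(d) hold for any $X$ satisfying it, however small the field.
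\end{para}

\subsection*{Outline of the article}

In \S1 we recall some facts about Frobenius, and use $p$-cohomology to bound the multiplicative relations among its eigenvalues. In \S2 we show that almost all complete intersections have no unexpected relations. The statements about the Tate conjecture are proved in \S3, and the standard conjectures in \S4. The last section gives the applications to zeta functions.

\subsection*{Notations}

A bar denotes base change to an algebraic closure $\bar k$ of $k$. We write $H^*_\ell(Y)$ for the $\ell$-adic cohomology of $\bar Y$ if $\ell\neq p$, and for its rational crystalline cohomology if $\ell=p$. Tate twists are trivialized unless they are displayed. The $q$-power Frobenius endomorphism of $Y$ acts linearly on $H_\ell^*(Y)$, and we denote this action by $\pi$. When speaking of eigenvectors, we extend scalars along a fixed embedding of the coefficient field into $\C$. An \emph{algebraic class} is the class of a cycle with rational coefficients.

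\section{The eigenvalues of Frobenius}

In this section, $Y$ is a smooth projective variety over $k$.

\begin{para}\label{weil}
The characteristic polynomial of $\pi$ on $H^j_\ell(Y)$ has integer coefficients and is independent of $\ell$, and its complex roots $\alpha$ have absolute value $q^{j/2}$ (Deligne 1974; Katz and Messing 1974). As $\alpha\bar\alpha=q^j$, each $\alpha$ is a unit away from $p$. We call $\alpha/q^{j/2}$ a \emph{normalized eigenvalue}.

Let $\ord_v$ be a valuation above $p$ with $\ord_v(q)=1$. By Manin's theorem, $\ord_v(\alpha)$ is a slope of the $F$-isocrystal $H^j_p(Y)$ (Demazure 1972, pp.~89--90). It is therefore a rational number in $[0,j]$ with denominator at most $\dim H^j_p(Y)$. This bound is independent of $q$.
\end{para}

\begin{lemma}\label{criterion}
Let $E^r_\ell$ be the generalized eigenspace of $\pi$ on $H^{2r}_\ell(Y)$ for the eigenvalue $q^r$. For any one prime $\ell$, the statement $T(Y)$ holds if and only if every $E_\ell^r$ is spanned by classes of cycles on $Y$.
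\end{lemma}

\begin{proof}
The order of the pole is $\dim E^r_\ell$, the classes of cycles of codimension $r$ lie in $E^r_\ell$, and Poincar\'e duality pairs $E^r_\ell$ perfectly with $E_\ell^{\dim Y-r}$. The rank of the cycles modulo numerical equivalence is the rank of this pairing restricted to the spans of the cycle classes. It equals $\dim E^r_\ell$ exactly when both spans are the whole space.
\end{proof}

A \emph{relation} among complex numbers $\gamma_1,\dots,\gamma_s$ is a vector $(m_i)\in\Z^s$ such that $\prod\gamma_i^{m_i}=1$.

\begin{lemma}\label{bounded}
For every integer $D$ there is a constant $C$, independent of $k$, with the following property. Let $\gamma_1,\dots,\gamma_s$, with $s\leq D$, be normalized eigenvalues on cohomology groups of smooth projective varieties over $k$, each group having degree and dimension at most $D$. Then every relation among the $\gamma_i$ is a $\Q$-linear combination of relations with all $|m_i|\leq C$.
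\end{lemma}

\begin{proof}
Write $\gamma_i=\alpha_i/q^{j_i/2}$. The field $K=\Q(\alpha_1,\dots,\alpha_s)$ has degree at most $D^D$, and so its roots of unity are killed by an integer $e$ depending only on $D$. The $\gamma_i^2$ lie in $K$, and they have absolute value $1$ at every place not above $p$. Let
\[
M=\Big\{(m_i)\in\Q^s \;\Big|\; \sum\nolimits_i m_i\,(2\ord_v(\alpha_i)-j_i)=0\text{ for all }v\mid p\Big\}.
\]
Every relation lies in $M$. Conversely, if $(m_i)\in M\cap\Z^s$, then $\prod\gamma_i^{2m_i}$ is a root of unity by Kronecker's theorem, and so $(2em_i)$ is a relation.

By (\ref{weil}), the equations defining $M$ belong to a finite set depending only on $D$. Hence there are only finitely many possibilities for $M$. Choose a basis of integer vectors for each of them, and multiply it by $2e$.
\end{proof}

\section{General complete intersections}

In this section, $i\colon X\hookrightarrow Z$ is either a hypersurface in $Z=\PP^{n+1}$ as in Theorem \ref{A}, or a complete intersection of odd dimension as in Theorem \ref{B}.

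\begin{para}\label{decomp}
Let $A=i^*H^*_\ell(Z)$, and let $V$ be the orthogonal complement of $A^n$ in $H^n_\ell(X)$. The weak and hard Lefschetz theorems give
\[
H^*_\ell(X)=A\oplus V.
\]
They also show that $i^*$ maps the $\pi$-stable subspace
\begin{equation}\label{lift}
\bigoplus\nolimits_{j\leq n}H^j_\ell(Z)\ \oplus\ \bigoplus\nolimits_{n<j\leq 2n}h^{j-n}H_\ell^{2n-j}(Z)
\end{equation}
isomorphically onto $A$. Here $h$ is the hyperplane class.

The cup product $\langle\,,\rangle$ is nondegenerate on $V$, and $\varphi=\pi/q^{n/2}$ is an isometry. The eigenvalues of $\varphi$ on $V$ can therefore be listed as
\[
u_1,\ u_1^{-1},\ \dots,\ u_g,\ u_g^{-1},
\]
together with one eigenvalue $-1$ if $\det(\varphi)=-1$, and one eigenvalue $+1$ if $\det(-\varphi)=-1$. The last two occur only when $n$ is even.
\end{para}

\begin{para}\label{general}
Let $\Gamma\subset\C^\times$ be the group generated by the normalized eigenvalues of $Z$; it is trivial for projective space. We say that $X$ is \emph{general} if
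\[
u_1^{m_1}\cdots u_g^{m_g}\in\Gamma\quad\Longrightarrow\quad m_1=\dots=m_g=0 .
\]
The eigenvalues of $\varphi$ on $V$ are then distinct.
\end{para}

\begin{para}\label{monodromy}
Let $U_Z$ be the open subset of affine space parametrizing the tuples of forms that define smooth $n$-dimensional $X$. For $\ell\ne p$, the spaces $V$ form a lisse sheaf $\mathcal V$ on $U_Z$. Its geometric monodromy group is Zariski dense in $\mathrm{Sp}(V)$ if $n$ is odd, and in $\mathrm O(V)$ if $n$ is even.

For hypersurfaces, this is a theorem of Deligne (Katz and Sarnak 1999, 11.4.9). In the other case, fix the first $c-1$ forms over $\bar k$ so that they cut out a smooth variety $Z'$. Then $H^n_\ell(Z')=H^n_\ell(Z)$. As $d_c\geq2$, there is a Lefschetz pencil of sections of degree $d_c$ on $Z'$ (SGA 7, XVII, 2.5). Its vanishing cycles span $V$, and its monodromy group is open in $\mathrm{Sp}(V)$ (Deligne 1974, 5.10).
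\end{para}

\begin{proposition}\label{most}
The proportion of points of $U_Z(\F_q)$ for which $X$ is general tends to $1$ as $q\to\infty$, uniformly for $Z\subset\PP^N$ with a given Hilbert polynomial. When $n$ is even, the proportion for which $\det(-\varphi)=1$ tends to $1/2$.
\end{proposition}

\begin{proof}
It suffices to consider a sequence $(q_\nu,Z_\nu)$ with $q_\nu\to\infty$, and we may pass to subsequences. The $Z_\nu$ are fibres of one smooth projective family over a scheme $S$ of finite type over $\Z$. Hence the Betti numbers of $Z$ and $X$ are bounded. We may suppose that $b=\dim V$ is constant, and that some prime $\ell$ divides none of the $q_\nu$.

Let $G$ be the compact group $\mathrm{USp}(b)$ or $\mathrm O(b)$, according as $n$ is odd or even. The eigenvalues of $\varphi$ determine a conjugacy class in $G$. On averaging over $U_{Z_\nu}(\F_{q_\nu})$, we obtain a probability measure $\mu_\nu$ on the space of conjugacy classes.

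The $\mu_\nu$ converge weakly to the image $\mu$ of Haar measure. This is Deligne's equidistribution theorem in its uniform form (Katz and Sarnak 1999, Chapter 9), and we recall the proof. A nontrivial irreducible representation $\rho$ of $G$ occurs in some tensor power of the standard representation, say the $s$th. The sheaf attached to $\rho$ is pure of weight $0$, and it has no geometric coinvariants by (\ref{monodromy}). Its Betti numbers with compact support are at most those of $\mathcal V^{\otimes s}$, and these are bounded by constructibility over $S[1/\ell]$. By Deligne 1980, the sum of its Frobenius traces is $O(q^{\dim U_Z-1/2})$. Since $\#U_Z(\F_q)\sim q^{\dim U_Z}$, we get $\int\mathrm{tr}\,\rho\;d\mu_\nu\to0$, as required. Taking $\rho=\det$ proves the last assertion of the proposition.

Now suppose that $X$ is not general. Apply Lemma \ref{bounded} to the $u_i$ together with the normalized eigenvalues of $Z$. Some relation involves the $u_i$, and so some relation bounded by $C$ involves them. Thus there is a subset $\Gamma_\nu$ of the unit circle, depending only on $Z_\nu$ and of bounded cardinality, such that the class of $\varphi$ lies in one of the sets
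\[
\Sigma(z)=\Big\{\,\prod u_i^{m_i}=z\ \text{ for some }(m_i)\neq0\text{ with all }|m_i|\leq C\Big\},\qquad z\in\Gamma_\nu .
\]
It remains to show that $\mu_\nu(\Sigma(z_\nu))\to0$ for every sequence $z_\nu$ on the circle. We may suppose that $z_\nu\to z$.

Let $\Sigma_\delta$ be the closed set obtained by replacing the equation in $\Sigma(z)$ with $|\prod u_i^{m_i}-z|\leq\delta$. For every $\delta>0$,
\[
\limsup\mu_\nu(\Sigma(z_\nu))\leq\limsup\mu_\nu(\Sigma_\delta)\leq\mu(\Sigma_\delta).
\]
As $\delta\to0$, the last term tends to $\mu(\Sigma(z))$. By Weyl's integration formula, the law of $(u_1,\dots,u_g)$ on each component of $G$ has a density with respect to Haar measure on the torus (Katz and Sarnak 1999, 5.0). Hence $\mu(\Sigma(z))=0$.
\end{proof}

\section{The Tate conjecture}

In this section, $X$ is general.

\begin{para}\label{pairs}
Choose eigenvectors $v_i,v_{-i}$ of $\varphi$ in $V$ for the eigenvalues $u_i,u_i^{-1}$, with $\langle v_i,v_{-i}\rangle=1$. Let $L_+$ and $L_-$ be the eigenspaces in $V$ for $+1$ and $-1$. Each is zero or a nondegenerate line, and in the second case we choose a generator $v_+$ or $v_-$. We call the tensors
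\[
v_i\otimes v_{-i},\quad v_{-i}\otimes v_i,\quad v_+\otimes v_+,\quad v_-\otimes v_-
\]
\emph{pairs}. Up to scalars, they are the classes in $H^{2n}_\ell(X\times X)$ of the projectors onto the eigenlines of $V$.

Every pair is a $\C$-linear combination of classes of cycles on $X\times X$. Indeed, $u_i\notin\Gamma$, and so $q^{n/2}u_i^{\pm1}$ is a simple eigenvalue of $\pi$ on the whole of $H^*_\ell(X)$. Its projector is therefore a polynomial in $\pi$. The lines $L_\pm$ occur only for hypersurfaces. In that case the projector onto $V$ is the cycle
\[
e=\Delta-\frac1d\sum\nolimits_j h^j\times h^{n-j},
\]
and the projectors $e_\pm$ onto $L_\pm$ are obtained by composing $e$ with polynomials in $\pi$. These polynomials have rational coefficients and are independent of $\ell$.
\end{para}

\subsection*{Proof of Theorem \ref{B}}

By Proposition \ref{most}, it suffices to prove $T(X^m)$ for general $X$. Fix $\ell\neq p$. The space $H^*_\ell(X^m)$ is a direct sum of subspaces of the form $A^{\otimes a}\otimes V^{\otimes(m-a)}$, up to a permutation of the factors. Such a subspace has a basis of elements $x\otimes y$, where $x$ is a homogeneous generalized eigenvector in $A^{\otimes a}$ and $y$ is a tensor product of vectors $v_{\pm i}$.

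The normalized eigenvalue of $x\otimes y$ is $\gamma\prod u_i^{m_i}$. Here $\gamma\in\Gamma$ is that of $x$, and $m_i$ is the number of factors $v_i$ in $y$ minus the number of factors $v_{-i}$. Suppose that $x\otimes y\in E^r_\ell$. Because $X$ is general, all the $m_i$ are zero, and hence $\gamma=1$.

Thus $y$ is a product of pairs, up to order and sign, and it lies in the span of the cycle classes by (\ref{pairs}). It follows also that $x$ has even degree, say $2s$. Using (\ref{lift}), we lift $x$ to the generalized eigenspace for $q^s$ in $H^{2s}_\ell(Z^a)$. This space is spanned by cycle classes, by $T(Z^a)$ and Lemma \ref{criterion}. On restricting to $X^a$, we see that $x$ lies in the span of the cycle classes. The same is then true of $x\otimes y$, and Lemma \ref{criterion} gives $T(X^m)$. \qed

\subsection*{Proof of Theorem \ref{A} (a), (c), (d)}

Let $X$ be a general hypersurface.

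(a) The powers of $h$ and the eigenvectors in (\ref{pairs}) form a basis of $H^*_\ell(X)$ in which $\pi$ is diagonal. Now apply the K\"unneth formula.

(c) A finite extension of $k$ replaces the $u_i$ by their $f$th powers for some $f$, and so $X$ remains general. Apply the preceding proof.

(d) The space $E^r_\ell$ for $X^m$ is spanned by the tensor products of basis vectors having degree $2r$ and normalized eigenvalue $1$. In such a product, $v_i$ and $v_{-i}$ occur equally often, and $v_-$ occurs an even number of times. It is therefore a product of powers of $h$, pairs, and at most one further factor $v_+$.

If $L_+=0$, it follows that $E^r_\ell$ is spanned by cycle classes. If $L_+\neq0$ and $T(X)$ holds, then $v_+$ lies in the span of the cycle classes, and the conclusion is the same. Finally, $L_+=0$ if and only if $\det(-\varphi)=1$, and so the proportions are given by Proposition \ref{most}. \qed

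\section{The standard conjectures}

In this section, $X$ is a general hypersurface, and cycles are taken over $\bar k$. When $n$ is even we do not know which Tate classes are algebraic, and so we allow for every possibility.

\subsection*{The algebraic classes}

Let $\omega_j\in V\otimes V$ be the class of the correspondence $\pi^j\circ e$, for $j\geq0$. As the eigenvalues on $V$ are distinct, the $\omega_j$ have the same $\C$-span as the pairs.

Let $I\subset\{+,-\}$ be a nonempty set of signs whose lines are nonzero. Let $L_I\subset H_\ell^*(X^{|I|})$ be the tensor product of these lines. It is the image of an algebraic projector $e_I$. For each $I$ such that $L_I$ contains a nonzero algebraic class, choose one and call it $w_I$.

A class on $\bar X^m$ is \emph{standard} if, up to a permutation of the factors, it is an exterior product of powers of $h$, classes $\omega_j$, and at most one class $w_I$.

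\begin{proposition}\label{standard}
Every algebraic class on $\bar X^m$ is a $\Q$-linear combination of standard classes. Homological and numerical equivalence coincide on $\bar X^m$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the $\C$-span of the algebraic classes. The projector onto each vector in our basis of $H^*_\ell(X)$ is a $\C$-linear combination of algebraic correspondences. Hence $\mathcal A$ is spanned by the tensor products of basis vectors that it contains.

Let $x$ be such a product. Every cycle is defined over a finite extension of $k$, and so the normalized eigenvalue of $x$ is a root of unity. Therefore $v_i$ and $v_{-i}$ occur equally often in $x$. After a permutation, $x=\pm x'\otimes y$, where $x'$ is a product of powers of $h$ and pairs, and $y$ is either absent or a generator of some $L_I$.

There is another product $x''$ of powers of $h$ and pairs that has nonzero intersection number with $x'$. If $y$ is present, we contract $x$ against $x''$ and find that $y=\sum c_jz_j$, with $c_j\in\C$ and the $z_j$ algebraic. Some $e_Iz_j$ is nonzero, and so $w_I$ is defined and $y$ is a multiple of it. This shows that the standard classes span $\mathcal A$ over $\C$.

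Moreover, $x''\otimes y$ lies in $\mathcal A$, and it is the unique basis tensor, up to sign, that pairs nontrivially with $x$. Hence the intersection pairing is nondegenerate on $\mathcal A$, which proves the second assertion.

Finally, choose bases of standard classes for $\mathcal A$ in two complementary degrees. Their intersection matrix is rational and invertible. An algebraic class has rational intersection numbers with one basis, and so it has rational coordinates in the other.
\end{proof}

\subsection*{A calculation of signs}

Let $X'$ be a smooth complex hypersurface of dimension $n$ and degree $d$, and let $V'$ be its primitive cohomology with rational coefficients.

\begin{para}\label{spinor}
Let $B$ be a nondegenerate symmetric form on a vector space over a field $K$ of characteristic zero. The spinor norm $\theta\colon\mathrm O(B)\to K^\times/K^{\times2}$ is the homomorphism sending the reflection in $v$ to $B(v,v)$. If $N$ is the generalized eigenspace for $-1$ of an isometry $f$, then
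\[
\theta(f)=\disc(B|N)\cdot\det\big((1+f)/2\mid N^\perp\big)
\]
(Zassenhaus 1962). Here $\disc$ is the determinant of a Gram matrix, and it is $1$ for the zero space.
\end{para}

\begin{lemma}\label{sign}
Let $n$ be even. If $w_I$ is defined, then $(-1)^{|I|n/2}\,w_I\cdot w_I>0$.
\end{lemma}

\begin{proof}
Represent $w_I$ by a cycle of the form $e_Iz$. Its self-intersection number is nonzero, and so its class generates $L_I$ for every $\ell$. Let $\ell\nmid2p$, and give $V(n/2)$ the form $B=(-1)^{n/2}\langle\,,\rangle$. Then
\begin{equation}\label{wI}
(-1)^{|I|n/2}\,w_I\cdot w_I=\prod\nolimits_{\epsilon\in I}\disc(L_\epsilon)\quad\text{in }\Q_\ell^\times/\Q_\ell^{\times2}.
\end{equation}

Let $P(t)=\prod_i(t-u_i)(t-u_i^{-1})$. It has rational coefficients, and $P(1)$ and $P(-1)$ are positive. On applying (\ref{spinor}) to $\varphi$ and to $-\varphi$, and using $\theta(-1)=\disc(V)$, we find that
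\begin{equation}\label{discs}
\disc(L_-)=\theta(\varphi)\,P(-1),\qquad \disc(L_+)=\theta(\varphi)\,\disc(V)\,P(1).
\end{equation}

By smooth and proper base change and the comparison theorem, $\disc(V)$ is represented by the discriminant of $B$ on $V'$. This rational number is positive. Indeed, $B$ is positive definite on the real classes of type $(n/2,n/2)$, and the other real Hodge summands are definite of even dimension.

It remains to compute $\theta(\varphi)$. Let $U$ be the scheme over $\Z[1/\ell]$ of forms defining smooth hypersurfaces. Consider the character
\[
\chi\colon\pi_1(U)\to\Q_\ell^\times/\Q_\ell^{\times2},\qquad \chi(f)=\theta(f)\cdot2^{(1-\det f)/2},
\]
defined by the action on $V(n/2)$. The group $\pi_1(U(\C))$ is generated by loops around the smooth part of the discriminant. These act as reflections in vanishing cycles $\delta$ with $B(\delta,\delta)=2$, and so $\chi$ kills them.

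Thus the restriction of $\chi$ to $\pi_1(U_\Q)$, which surjects onto $\pi_1(U)$, comes from $\mathrm{Gal}(\bar\Q/\Q)$. It is unramified at the primes other than $\ell$, because $U$ is smooth over $\Z[1/\ell]$ with nonempty fibres. Having exponent $2$, it factors through the quadratic subfield of the $\ell$th cyclotomic field. In particular, $\chi(\varphi)=1$ whenever $p$ is a square modulo $\ell$. For these $\ell$, we have $\theta(\varphi)=2^{(1-\det\varphi)/2}$.

Now (\ref{wI}) and (\ref{discs}) give a positive rational number $c$ such that
\[
a=(-1)^{|I|n/2}\,(w_I\cdot w_I)/c
\]
is a square in $\Q_\ell$ for every odd prime $\ell$ that splits in $\Q(\sqrt p)$. By Chebotarev's theorem, $\Q(\sqrt a)\subset\Q(\sqrt p)\subset\R$. Hence $a>0$.
\end{proof}

\subsection*{Proof of Theorem \ref{A} (b)}

The first assertion is Proposition \ref{standard}. Let $\eta$ be the sum of the pullbacks of $h$ to $X^m$. We have to show that
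\begin{equation}\label{HR}
(-1)^r\,z\cdot z\cdot\eta^{mn-2r}>0
\end{equation}
for every nonzero algebraic class $z$ of codimension $r\leq mn/2$ with $z\cdot\eta^{mn-2r+1}=0$. We shall identify the algebraic classes with real classes of type $(r,r)$ on $(X')^m$.

We first construct a substitute for $\varphi$ on $V'_\R$. For $s>t$, choose a basis of $(V')^{s,t}$ that is orthogonal for the Hodge metric. Each basis vector and its conjugate span the complexification of a real plane. When $n$ is even, the real classes of type $(n/2,n/2)$ form a definite space whose dimension has the same parity as $\dim V$. This space is nonzero, since its complexification is the middle graded piece of the Jacobian ring. We can therefore write it as an orthogonal sum of planes and of one line for each nonzero $L_\pm$.

In all, we have written $V'_\R$ as an orthogonal sum of $g$ planes and at most two lines. Let $\varphi'$ act on the $i$th plane as a rotation with eigenvalues $u_i^{\pm1}$, and on the lines by the corresponding signs. On the planes of the first kind, the eigenvectors are to be the chosen basis vector and its conjugate. Because $|u_i|=1$, this defines a real isometry that preserves the Hodge decomposition.

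On matching normalized bases of eigenvectors, we obtain an isometry $V\otimes\C\to V'_\C$ that carries $\varphi$ to $\varphi'$. In both cohomology rings, $h\cdot v=0$ and $v\cdot v'=\langle v,v'\rangle h^n/d$ for primitive $v,v'$. The isometry therefore extends to isomorphisms of graded rings
\[
\Phi\colon H^*_\ell(X^m)\otimes\C\longrightarrow H^*((X')^m,\C)
\]
that preserve the hyperplane classes and the trace maps.

We claim that $\Phi$ sends every standard class of degree $2r$ to a real class of type $(r,r)$. This is clear for the powers of $h$. The class of the diagonal is determined by the ring and its trace map, and so $\Phi(\omega_0)$ is the primitive part of the diagonal of $X'$. The class $\Phi(\omega_j)$ is obtained from it by applying $(q^{n/2}\varphi')^j$ to one factor, and so it is real of type $(n,n)$. Lastly, $\Phi(w_I)=\lambda y$, where $\lambda\in\C$ and $y$ is a product of $|I|$ real primitive classes of type $(n/2,n/2)$. We have $(-1)^{|I|n/2}y\cdot y>0$. Lemma \ref{sign} now gives $\lambda^2>0$, and so $\lambda$ is real. This proves the claim.

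By Proposition \ref{standard}, $\Phi(z)$ is a nonzero real primitive class of type $(r,r)$. The inequality (\ref{HR}) is the Hodge--Riemann relation for it. \qed

\section{Applications to zeta functions}

\subsection*{The $p$-part}

Let $X$ be a general hypersurface of any dimension. Theorem \ref{A}(a) shows that the semisimplicity hypothesis of Milne and Ramachandran 2013, Theorem 0.2, holds for $R\Gamma(X^m,W\Omega^\bullet)$ for all $m$ and $r$. Their description of the $p$-adic absolute value of the special value is therefore unconditional for these varieties.

\subsection*{The exact value}

Let $Y$ be smooth and projective over $k$, and let $r\geq0$. Write $H^j_W(Y,\Z(r))'$ for the Weil-\'etale motivic cohomology group modulo its largest uniquely divisible subgroup. Cup product with the canonical generator of $H^1_W(k,\Z)$ makes these groups into a complex. When its cohomology groups are finite, let $\chi'(Y,r)$ be the alternating product of their orders. Milne (2012) shows that $T(Y)$ implies the two statements in the next corollary.

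\begin{corollary}
Let $Y=X^m$, where $X$ is either a general complete intersection of odd dimension in a variety $Z$ as in Theorem \ref{B}, or a general hypersurface of even dimension with $\det(-\varphi)=1$. Let $r\geq0$.
\begin{enumerate}
\item[(a)] The groups $H^j_W(Y,\Z(r))'$ are finitely generated, and they are finite for $j\neq2r,2r+1$.
\item[(b)] Let $\rho$ be the rank of the group of cycles of codimension $r$ on $Y$ modulo numerical equivalence. Then $\chi'(Y,r)$ is defined, and
\[
\lim_{t\to q^{-r}}Z(Y,t)\,(1-q^rt)^{\rho}=\pm\,\chi'(Y,r)\cdot q^{\chi(Y,\mathcal O,r)},
\]
where $\chi(Y,\mathcal O,r)=\sum_{i\leq r,\;j}(-1)^{i+j}(r-i)\dim H^j(Y,\Omega^i)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We proved $T(Y)$ in \S3.
\end{proof}

\section*{References}
\begin{small}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ancona, G. 2021. Standard conjectures for abelian fourfolds. Invent. Math. 223.

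de Jong, A. J. and Katz, N. M. 2000. Monodromy and the Tate conjecture: Picard numbers and Mordell--Weil ranks in families. Israel J. Math. 120.

Deligne, P. 1974, 1980. La conjecture de Weil I, II. Publ. Math. IH\'ES 43, 52.

Demazure, M. 1972. Lectures on $p$-divisible groups. Lecture Notes in Math. 302.

Harashita, S. 2026. An explicit form of the standard conjecture of Hodge type for Hermitian varieties, with $p$-adic applications. arXiv:2610.01731.

Hyslop, L. 2024. Special values without semi-simplicity via $K$-theory. arXiv:2404.18367.

Katz, N. M. and Messing, W. 1974. Some consequences of the Riemann hypothesis for varieties over finite fields. Invent. Math. 23.

Katz, N. M. and Sarnak, P. 1999. Random matrices, Frobenius eigenvalues, and monodromy. AMS Colloquium Publ. 45.

Kleiman, S. 1968. Algebraic cycles and the Weil conjectures. In Dix expos\'es sur la cohomologie des sch\'emas.

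Kowalski, E. 2008. The large sieve, monodromy, and zeta functions of algebraic curves, 2: independence of the zeros. Int. Math. Res. Not.

Lenstra, H. W. and Zarhin, Yu. G. 1993. The Tate conjecture for almost ordinary abelian varieties over finite fields. In Advances in number theory, Oxford.

Milne, J. S. 1999. Lefschetz motives and the Tate conjecture. Compositio Math. 117.

Milne, J. S. 2002. Polarizations and Grothendieck's standard conjectures. Ann. of Math. 155.

Milne, J. S. 2012. Addendum to: Values of zeta functions of varieties over finite fields. arXiv:1210.7460.

Milne, J. S. and Ramachandran, N. 2013. The $p$-cohomology of algebraic varieties and special values of zeta functions. arXiv:1310.4469.

Mondal, S. 2025. Zeta function of $F$-gauges and special values. arXiv:2501.05027.

OpenAI 2026. The rational Hodge conjecture for CM abelian varieties. Preprint, github.com/openai/math.

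Serre, J.-P. 1981. Lettres \`a Ken Ribet. {\OE}uvres IV, no.~133.

SGA 7. Groupes de monodromie en g\'eom\'etrie alg\'ebrique II. Lecture Notes in Math. 340.

Zarhin, Yu. G. 1996. The Tate conjecture for powers of ordinary K3 surfaces over finite fields. J. Algebraic Geom. 5.

Zassenhaus, H. 1962. On the spinor norm. Arch. Math. 13.
\end{small}
\end{document}
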